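\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gr{\mathrm{Gr}}
\def\Trop{\mathrm{Trop}}
\def\trop{\mathrm{trop}}

\begin{document}

\title{Dissimilarity vectors, cubes, and quadratic set functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical Grassmannian, dissimilarity vector, rational normal curve, null design}
\subjclass[2020]{05C05, 14M15, 14T15}

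\maketitle

\begin{abstract}
Caminata, Giansiracusa, Moon, and Schaffler answered a question of Pachter and Speyer by showing that the higher dissimilarity vectors of phylogenetic trees need not form a tropical variety. They also showed that a weighted version of these vectors does form one, related it to rational normal curves, and found a tropical basis for it. We give short elementary proofs of all these results. A four-term linear form replaces a computer calculation, finiteness of a monomial map replaces a degeneration argument, and one induction on set functions replaces both a Gale duality argument and a rank count. The proofs also show that balancing fails for $r$-dissimilarity vectors of $n$-leaf trees whenever $4\le r\le\frac{n+1}{2}$, and that the tropical basis generates a prime ideal, as those authors expected.
\end{abstract}

\section{Introduction}

\subsection{Background}

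There are two natural ways to measure a set $I$ of $r$ leaves in an $n$-leaf phylogenetic tree. One can take the total length of the subtree spanned by $I$, or one can add up the distances between all pairs of leaves in $I$. As $I$ varies, the first gives the \emph{$r$-dissimilarity vector} of the tree and the second gives its \emph{weighted $r$-dissimilarity vector}. For $r=2$ the two agree, and by a theorem of Speyer and Sturmfels \cite{SS04} these vectors fill out the tropicalization of $\Gr(2,n)$.

Pachter and Speyer \cite{PS04} asked whether $r$-dissimilarity vectors lie on the tropicalization of $\Gr(r,n)$, which they do \cite{Coo09,Gir10,Man11}, and whether they form the tropicalization of the image of a map $\Gr(2,n)\dashrightarrow\Gr(r,n)$. Caminata, Giansiracusa, Moon, and Schaffler \cite{CGMS21} proved that the second answer is no. They then introduced the weighted vectors, proved that for these the answer is yes, and characterized them by tropical equations. The purpose of this paper is to simplify their proofs, which are the only earlier ones we know.

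\subsection{Statement of results}

The first three theorems below are Theorems 1.1--1.3 of \cite{CGMS21}, except that the first is proved there only for $(r,n)=(4,7)$.

\begin{theorem}\label{thm:nonbal}
Let $4\le r\le\frac{n+1}{2}$. No choice of nonzero facet weights balances the polyhedral complex of $r$-dissimilarity vectors. In particular, this complex is not a tropical variety.
\end{theorem}

The main theorem says that the weighted vectors behave better.

\begin{theorem}\label{thm:main}
Let $2\le r\le n-2$. Taking weighted $r$-dissimilarity vectors embeds the space of phylogenetic trees in $\RR^{\binom nr}$, with image the tropicalization of a closed irreducible subvariety $X$ of $\Gr(r,n)^\circ$. The variety $X$ is the image of $\Gr(2,n)^\circ$ under the column-wise Veronese map. Under the Gelfand--MacPherson correspondence it is the locus of $n$-tuples of distinct points of $\PP^{r-1}$ lying on a rational normal curve.
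\end{theorem}

Here $\Gr(r,n)^\circ$ is the part of the affine cone over the Grassmannian where no Pl\"ucker coordinate vanishes.

The equations involve \emph{cubes}. A cube is given by three disjoint pairs $\{a_s,b_s\}$ in $[n]=\{1,\dots,n\}$ and a set $J$ of $r-3$ further elements. Its vertices are the eight sets obtained by adding to $J$ one element of each pair. They fall into two classes $B$ and $W$ according to the parity of the number of $b_s$ used. We write $Aij$ for $A\cup\{i,j\}$.

\begin{theorem}\label{thm:metric}
Let $2\le r\le n-2$. The weighted $r$-dissimilarity vectors are exactly the $w\in\RR^{\binom nr}$ with the following two properties:
\begin{enumerate}
\item for all distinct $i,j,k,l$ there is an $(r-2)$-set $A$ avoiding them for which the maximum of
\[w_{Aij}+w_{Akl},\quad w_{Aik}+w_{Ajl},\quad w_{Ail}+w_{Ajk}\]
is attained at least twice;
\item $\sum_{I\in B}w_I=\sum_{I\in W}w_I$ for every cube.
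\end{enumerate}
The same holds if the set $A$ is prescribed arbitrarily for each $\{i,j,k,l\}$.
\end{theorem}

These conditions are the tropicalizations of the three-term Pl\"ucker relations and the cube binomials,
\[
q^A_{ijkl}=p_{Aij}p_{Akl}-p_{Aik}p_{Ajl}+p_{Ail}p_{Ajk},
\qquad
\prod_{I\in B}p_I-\prod_{I\in W}p_I.
\]

\begin{theorem}\label{thm:basis}
Let $2\le r\le n-2$, and choose one relation $q^A_{ijkl}$ for each $i<j<k<l$. These relations and the cube binomials generate the prime ideal of $X$ in the Laurent polynomial ring, and they are a tropical basis for it.
\end{theorem}

All Pl\"ucker relations vanish on $X$, so this prime ideal is the ideal $\mathcal J_{r,n}$ of \cite{CGMS21}, generated by all Pl\"ucker relations and cube binomials. Theorem~\ref{thm:basis} therefore contains \cite[Proposition 5.6 and Theorem 5.11]{CGMS21}. It also gives the scheme-theoretic equality left open in \cite[Remark 5.7]{CGMS21}.

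From \cite{CGMS21} we keep the idea of writing the Veronese map as a monomial map and tropicalizing it, and the formula for the pull-back of a three-term relation. The other steps change as follows.
\begin{itemize}
\item The computer-assisted rank of a $13\times35$ matrix gives way to one linear form with four terms.
\item An exchange argument shows that the exponent matrix of the monomial map is injective, without an explicit left inverse. The map is then finite, so $X$ is closed. This removes the degeneration to quasi-Veronese curves in \cite[Lemma 4.14]{CGMS21}.
\item In \cite{CGMS21} the algebraic equations are treated with Gale duality, results of Goppa and Castelnuovo, and the equations of \cite{CGMS18}, while the tropical equations need a separate recursive rank count. Here both come from Lemma~\ref{lem:cube}, which says that the cube relations characterize quadratic functions with values in any abelian group.
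\end{itemize}

\begin{remark}
Our two combinatorial lemmas are known statements, though we prove both in full. Lemma~\ref{lem:inj} is a case of Gottlieb's theorem on the rank of inclusion matrices \cite{Got66}. Lemma~\ref{lem:cube} is dual to the description of integral null designs by Graver and Jurkat \cite{GJ73}; see also \cite{GLL80}. Induction by deleting a point is customary in that subject. Cube sums appear as derivatives on a slice of the Boolean cube in \cite{KK19}, and a closely related criterion for group-valued functions on the middle slice is in \cite[\S4.1]{ABSSW26}. What we add is the observation that these facts can do the work of the geometry.
\end{remark}

\section{Background and preliminaries}

Let $\Bbbk$ be an algebraically closed, trivially valued field of any characteristic. For a Laurent polynomial $f$, let $V^\trop(f)$ be the set of real vectors $w$ for which the maximum of $u\cdot w$, over the exponents $u$ occurring in $f$, is attained at least twice. For a closed subvariety $Y$ of a torus, $\Trop(Y)$ is the intersection of the $V^\trop(f)$ over the ideal of $Y$. A \emph{tropical basis} is a finite generating set of the ideal that gives the same intersection. We use two general facts.

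\begin{itemize}
\item[(F1)] If $\varphi$ is a monomial map of tori with exponent matrix $\Phi$, then $\Trop(\overline{\varphi(Y)})=\Phi(\Trop(Y))$ \cite[Corollary 3.2.13]{MS15}.
\item[(F2)] The tropicalization of an equidimensional variety is a polyhedral complex that is balanced for some positive facet weights \cite[Theorem 3.3.5]{MS15}.
\end{itemize}

If the facets containing a codimension-one cone $\sigma$ are the cones $\sigma+\RR_{\ge0}\rho_j$, then balancing with nonzero weights requires that $\sum m_j\rho_j$ lie in the linear span $\langle\sigma\rangle$ for some numbers $m_j$, all nonzero. This requirement depends only on the support of the complex near a general point of $\sigma$.

\subsection{Phylogenetic trees}

A \emph{phylogenetic tree} is a tree with leaf set $[n]$, no vertex of degree two, and real edge lengths that are nonnegative on the internal edges. Internal edges of length zero may be contracted. These trees form a polyhedral complex $\cT_n$ with one cone for each underlying graph. Its facets correspond to trivalent trees and have dimension $2n-3$.

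\subsection{Dissimilarity vectors and maps}

Let $d_r$ and $d_r^{wt}$ be the maps $\cT_n\to\RR^{\binom nr}$ taking a tree to its ordinary and weighted $r$-dissimilarity vectors. Both are linear on each cone. As in \cite{CGMS21}, we take as known the case $r=2$ and the reconstruction theorem of Pachter and Speyer.

\begin{itemize}
\item[(F3)] The map $d_2$ embeds $\cT_n$ with image $\Trop(\Gr(2,n)^\circ)$, and the quadrics $q_{ijkl}=x_{ij}x_{kl}-x_{ik}x_{jl}+x_{il}x_{jk}$, for $i<j<k<l$, are a tropical basis of the ideal of $\Gr(2,n)^\circ$. See \cite{Bun71}, \cite[Theorem 3.4]{SS04}, and \cite[Corollary 4.3.12]{MS15}.
\item[(F4)] The map $d_r$ is injective for $3\le r\le\frac{n+1}{2}$ \cite[\S2]{PS04}.
\end{itemize}

In \cite{PS04} the edge lengths are positive. This is no restriction, because adding $c$ to every pendant length adds $rc$ to every coordinate of $d_r$. Facts (F2) and (F4) are used only for Theorem~\ref{thm:nonbal}.

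\section{Pachter--Speyer's second question}

We detect the failure of balancing with a linear form of the kind used in \cite[\S2]{PS04} to recover the length of an internal edge.

\begin{proof}[Proof of Theorem~\ref{thm:nonbal}]
For $S\subseteq[n]$, let $\delta_S\in\RR^{\binom nr}$ have $I$-coordinate $1$ if $0<|I\cap S|<r$, and $0$ otherwise. An edge of length $\ell$ that separates $S$ from the other leaves contributes $\ell\delta_S$ to $d_r$.

Take a tree that is trivalent except at one vertex of degree four, whose four branches have leaf sets
\[
P_1=\{1,5\},\quad P_2=\{2,6,\dots,r+2\},\quad P_3=\{3,r+3,\dots,n\},\quad P_4=\{4\}.
\]
Let $\sigma$ be the image of its cone under $d_r$. Then $\langle\sigma\rangle$ is spanned by vectors $\delta_S$ with $S$ contained in some $P_i$. By (F4), exactly three facets contain $\sigma$. They are the cones $\sigma+\RR_{\ge0}\rho_j$ with $\rho_j=\delta_{P_1\cup P_j}$ for $j=2,3,4$. Put $A=\{5,\dots,r+2\}$ and
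\[
\lambda(w)=w_{A13}+w_{A24}-w_{A12}-w_{A34}.
\]

If $S\subseteq P_i$, the $I$-coordinate of $\delta_S$ depends only on $I\cap P_i$. The sets $A13$ and $A24$ meet $P_i$ in $A\cap P_i$ and $(A\cap P_i)\cup\{i\}$, in some order, and so do $A12$ and $A34$. Hence $\lambda$ vanishes on $\langle\sigma\rangle$.

Since $r\ge4$, the set $A$ meets both $P_1$ and $P_2$. So all four coordinates in $\lambda$ equal $1$ on $\rho_3$ and $\rho_4$, and $\lambda(\rho_3)=\lambda(\rho_4)=0$. Since $A\subseteq P_1\cup P_2$, we have $\lambda(\rho_2)=1+1-0-1=1$. Thus $\sum m_j\rho_j\in\langle\sigma\rangle$ forces $m_2=0$, and balancing fails at $\sigma$. The last assertion follows from (F2).
\end{proof}

\section{Weighted dissimilarity vectors}

In this section we prove Theorem~\ref{thm:main}. From now on $2\le r\le n-2$ unless we say otherwise.

\subsection{The pair-sum map}

\begin{definition}
For an abelian group $G$, define $\Phi\colon G^{\binom n2}\to G^{\binom nr}$ by
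\[\Phi(y)_I=\sum_{\{i,j\}\subseteq I}y_{ij}.\]
For $G=\Bbbk^\times$ this is the monomial map $p_I=\prod_{\{i,j\}\subseteq I}x_{ij}$, which we denote by $\varphi$. We set $X=\varphi(\Gr(2,n)^\circ)$.
\end{definition}

For $G=\RR$ we have $d_r^{wt}=\Phi\circ d_2$ by definition.

\begin{lemma}\label{lem:inj}
The map $\Phi$ is injective over $\RR$, and $\varphi$ is a finite morphism.
\end{lemma}

\begin{proof}
Suppose $\Phi(y)=0$ and fix $i\ne j$. For every $(r-1)$-set $A\subseteq[n]\setminus\{i,j\}$,
\[\sum_{a\in A}(y_{ia}-y_{ja})=\Phi(y)_{A\cup\{i\}}-\Phi(y)_{A\cup\{j\}}=0.\]
As $0<r-1<n-2$, exchanging one element of $A$ shows that $y_{ia}-y_{ja}$ does not depend on $a$, so it is zero. Thus $y$ takes equal values on overlapping pairs. It is therefore constant, and hence zero.

It follows that the exponents of the monomials $\varphi^*(p_I)$ generate a subgroup of finite index in $\ZZ^{\binom n2}$. Monomials representing the cosets generate $\Bbbk[x_{ij}^\pm]$ as a module over $\Bbbk[p_I^\pm]$, so $\varphi$ is finite.
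\end{proof}

\subsection{Gelfand--MacPherson correspondence}

The correspondence associates the vector of maximal minors of an $r\times n$ matrix with the $n$ points of $\PP^{r-1}$ given by its columns. Let
\[\nu(s,t)=(s^{r-1},s^{r-2}t,\dots,t^{r-1}).\]
A rational normal curve is a $\GL_r$-translate of the curve parametrized by $\nu$. For $v_1,\dots,v_n\in\Bbbk^2$ and an $r$-set $I$, Vandermonde's formula reads
\begin{equation}\label{eq:vand}
\det\big(\nu(v_i)\big)_{i\in I}=\prod_{i,j\in I,\ i<j}\det(v_i,v_j).
\end{equation}
Hence $X\subseteq\Gr(r,n)^\circ$, and on $\Gr(2,n)^\circ$ the map $\varphi$ amounts to applying $\nu$ to each column. Being homogeneous, it induces a rational map $\Gr(2,n)\dashrightarrow\Gr(r,n)$. This is the \emph{column-wise Veronese map} of \cite{CGMS21}.

\begin{proposition}\label{prop:GM}
The vector of maximal minors of an $r\times n$ matrix lies in $X$ if and only if the columns represent distinct points on a rational normal curve.
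\end{proposition}

\begin{proof}
A matrix of rank $r$ is determined up to $\SL_r$ by its maximal minors. So by \eqref{eq:vand}, the first condition says that the columns are $g\nu(v_i)$, with $g\in\SL_r$ and the $v_i$ pairwise linearly independent. The second says that they are $c_i\,g\nu(v_i)$, with $c_i\in\Bbbk^\times$, $g\in\GL_r$, and the $v_i$ pairwise linearly independent. These are equivalent: rescale $g$ to have determinant one, adjust the $c_i$ accordingly, and multiply each $v_i$ by an $(r-1)$-st root of $c_i$.
\end{proof}

\subsection{Back to the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:inj} and (F3), $d_r^{wt}=\Phi\circ d_2$ is an embedding. Finite morphisms are closed, so $X$ is a closed irreducible subvariety of the torus. By (F1) and (F3),
\[\Trop(X)=\Phi\big(\Trop(\Gr(2,n)^\circ)\big)=\Phi(d_2(\cT_n))=d_r^{wt}(\cT_n).\]
The two descriptions of $X$ are \eqref{eq:vand} and Proposition~\ref{prop:GM}.
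\end{proof}

\begin{remark}
The equality $\Trop(X)=d_r^{wt}(\cT_n)$ and Proposition~\ref{prop:GM} are stated in \cite{CGMS21} for $r=n-1,n$ as well. The proof of the proposition is unchanged. In these cases the indicator vectors of the $r$-sets are linearly independent. Rescaling the $v_i$ therefore sweeps out the whole torus, and varying the pendant lengths sweeps out all of $\RR^{\binom nr}$, which gives the equality.
\end{remark}

\section{The tree-metric theorem and a tropical basis}

We show that the cube relations cut out the image of $\Phi$. On that image, the three-term relations reduce to those for $r=2$.

\subsection{Cubes and quadratic functions}

For the induction we need cubes of every dimension, and we allow any $0\le r\le n$. For $k\ge0$, a \emph{$k$-cube} $C$ in $\binom{[n]}r$ consists of $k$ disjoint ordered pairs $(a_s,b_s)$ and a set $J$ of $r-k$ further elements. It thus involves $r+k$ elements of $[n]$. For a function $w\colon\binom{[n]}r\to G$ with values in an abelian group, put
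\[
\Delta_Cw=\sum_{c_s\in\{a_s,b_s\}}(-1)^{\#\{s\,:\,c_s=b_s\}}\,w_{J\cup\{c_1,\dots,c_k\}}.
\]
The cubes of the introduction are the $3$-cubes. They agree with those of \cite{CGMS21}, where the fifteen cubes on a six-element set correspond to its fifteen perfect matchings.

Let $z_i(I)$ be $1$ if $i\in I$ and $0$ otherwise. We say that $w$ has \emph{degree less than $k$} if $w=\sum_{|S|<k}g_S\prod_{i\in S}z_i$ for some $g_S\in G$. For $k=0$ this means $w=0$.

\begin{lemma}\label{lem:cube}
A function $w\colon\binom{[n]}r\to G$ has degree less than $k$ if and only if $\Delta_Cw=0$ for every $k$-cube $C$.
\end{lemma}

\begin{proof}
A set $S$ with $|S|<k$ misses some pair of $C$. Swapping that pair cancels the terms of $\Delta_C\prod_{i\in S}z_i$, which proves one direction.

For the converse we use induction on $n$, for all $r$ and $k$ at once. The cases $k=0$ and $r=0$ are trivial. If $n-r<k$, use
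\[w=\sum_I w_I\prod_{i\notin I}(1-z_i).\]
So let $k,r\ge1$ and $n\ge r+k$. By induction, $w$ agrees on $\binom{[n-1]}r$ with a polynomial of degree less than $k$. By the first direction we may subtract this polynomial, and so assume that $w_I=0$ whenever $n\notin I$.

Define $w'_K=w_{K\cup\{n\}}$ for $K\in\binom{[n-1]}{r-1}$. A $(k-1)$-cube $C'$ in $\binom{[n-1]}{r-1}$ involves $r+k-2\le n-2$ elements, so it misses some $b\in[n-1]$. Adjoining the pair $(n,b)$ gives a $k$-cube $C$, and $\Delta_{C'}w'=\Delta_Cw=0$. By induction, $w'$ is given by a polynomial $Q$ in $z_1,\dots,z_{n-1}$ of degree less than $k-1$. Then $w=z_nQ$.
\end{proof}

We return to $2\le r\le n-2$.

\begin{corollary}\label{cor:image}
Let $G$ be a divisible abelian group. Then $w\in G^{\binom nr}$ lies in the image of $\Phi$ if and only if $\Delta_Cw=0$ for every $3$-cube $C$.
\end{corollary}

\begin{proof}
The image consists of the functions $\sum_{i<j}y_{ij}z_iz_j$. On $r$-sets we have $(r-1)z_i=\sum_{j\ne i}z_iz_j$ and $\binom r2=\sum_{i<j}z_iz_j$. Since $G$ is divisible, the image therefore consists of all functions of degree less than $3$. Now apply Lemma~\ref{lem:cube}.
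\end{proof}

\subsection{The generalized tree-metric theorem}

Let $w=\Phi(y)$, over any abelian group, and let $A$ be an $(r-2)$-set avoiding $i,j,k,l$. Then
\begin{equation}\label{eq:pull}
w_{Aij}+w_{Akl}=y_{ij}+y_{kl}+c,
\end{equation}
where the term
\[c=2\sum_{\{a,b\}\subseteq A}y_{ab}+\sum_{a\in A}(y_{ai}+y_{aj}+y_{ak}+y_{al})\]
is symmetric in $i,j,k,l$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
By Corollary~\ref{cor:image}, condition (2) says that $w=\Phi(y)$ for some real vector $y$. By \eqref{eq:pull}, condition (1) then says that $y$ lies in every $V^\trop(q_{ijkl})$, whichever sets $A$ are used. By (F3), this means $y\in d_2(\cT_n)$. So the two conditions define $\Phi(d_2(\cT_n))=d_r^{wt}(\cT_n)$.
\end{proof}

\subsection{Tropical basis}

Written multiplicatively, \eqref{eq:pull} gives
\begin{equation}\label{eq:mult}
\varphi^*(q^A_{ijkl})=(\text{a monomial})\cdot q_{ijkl}.
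\end{equation}
So the proof just given, with $\Bbbk^\times$ in place of $\RR$, shows that our equations define $X$ as a set: the cube binomials say that $p=\varphi(x)$ for some $x$, and the three-term relations then say that $x\in\Gr(2,n)^\circ$. To obtain the ideal of $X$ we use the group $\QQ/\ZZ$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Theorems~\ref{thm:main} and~\ref{thm:metric}, the tropical hypersurfaces of the given polynomials intersect in $\Trop(X)$. We have just seen that these polynomials vanish on $X$. It remains to show that they generate its ideal.

First we show that the cube binomials generate $\ker\varphi^*$. View each $\Delta_C$, for a $3$-cube $C$, as a vector in $\ZZ^{\binom nr}$, and let $L$ be the lattice that these vectors generate. Corollary~\ref{cor:image} over $\RR$ shows that $L$ lies in the kernel of the transpose $\Phi^t\colon\ZZ^{\binom nr}\to\ZZ^{\binom n2}$. If $u\notin L$, some homomorphism $\ZZ^{\binom nr}\to\QQ/\ZZ$ kills $L$ but not $u$. By Corollary~\ref{cor:image}, its vector of values on the standard basis is $\Phi(y)$ for some $y$. Then $\Phi^t(u)\cdot y=u\cdot\Phi(y)\ne0$. Hence $L=\ker\Phi^t$. The quotient of $\Bbbk[p_I^\pm]$ by the cube binomials is the group algebra of $\ZZ^{\binom nr}/L$, so $\varphi^*$ maps it injectively to $\Bbbk[x_{ij}^\pm]$, as claimed.

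Now let $f$ vanish on $X$. Then $\varphi^*(f)$ vanishes on $\Gr(2,n)^\circ$, so by (F3) and \eqref{eq:mult},
\[\varphi^*(f)=\sum g_{ijkl}\,\varphi^*(q^A_{ijkl})\qquad\text{for some }g_{ijkl}\in\Bbbk[x_{ij}^\pm].\]
The image of $\varphi^*$ is spanned by a subgroup $H$ of the group of Laurent monomials. Keep only the terms in $H$ on both sides. This leaves the left side unchanged and replaces each $g_{ijkl}$ by its part supported on $H$, which is $\varphi^*(h_{ijkl})$ for some $h_{ijkl}$. Thus $f-\sum h_{ijkl}\,q^A_{ijkl}$ lies in $\ker\varphi^*$, which is generated by the cube binomials.
\end{proof}

\end{document}
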